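\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\numberwithin{equation}{section}

\def\0{{\bf 0}}
\def\1{{\bf 1}}
\def\N{\mathbb{N}}

\begin{document}

\title{Orthoatomistic effect algebras\\ beyond weak orthocompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an effect algebra in which weak orthocompleteness and the
Archimedean property hold up to locally countably many exceptions is
orthoatomistic if and only if each of its elements is a supremum of finite
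sums of atoms. This extends a theorem of Tkadlec and implies that atomistic
effect algebras with countably many atoms are orthoatomistic. We give a
version for every infinite cardinal, show that it is optimal for regular
cardinals, and derive an equivalent of the continuum hypothesis. We also
characterize weakly orthocomplete Archimedean atomic effect algebras by a
simultaneous decomposition of measures into atoms.
\end{abstract}

\section{Introduction}

Effect algebras \cite{DP,FB} describe the yes--no measurements, sharp or
unsharp, of a quantum system. A projection in a Hilbert space is an
orthogonal sum of minimal projections, and one would like to know which
effect algebras share this property, that is, which of them are
orthoatomistic. Being atomic or even atomistic is not enough
\cite{Greechie,Ovchinnikov}.

Tkadlec \cite{T08} proved that an atomic effect algebra is orthoatomistic
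provided that it is Archimedean and weakly orthocomplete. His theorem
unifies results of \cite{FB,Ovchinnikov,Riecanova}. Weak orthocompleteness
was studied further in \cite{T10,T17}, but we know of no more general
sufficient condition.

Here we allow both assumptions to fail and obtain a necessary and sufficient
condition in a larger class of effect algebras (Theorem~\ref{T:main}). The
class contains, for instance, all atomistic effect algebras with countably
many atoms. Examples show that the number of exceptions we allow cannot be
increased. Under the original assumptions we then prove a stronger
conclusion, which turns out to be equivalent to them
(Theorem~\ref{T:measures}).

\section{Basic notions and properties}

We work in ZFC. Finite sets are countable and $0\in\N$.

\begin{definition}
An \emph{effect algebra} is a set $E$ with two elements $\0\neq\1$ and a
commutative and associative partial operation $\oplus$ such that each
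$a\in E$ has exactly one $a'\in E$ with $a\oplus a'=\1$, and $a\oplus\1$
exists only for $a=\0$.
\end{definition}

If $a\oplus c=b$, we write $a\le b$ and $c=b\ominus a$. The relation $\le$
is a partial order with bounds $\0,\1$, and $a\mapsto a'$ is an
order-reversing involution. The sum $a\oplus b$ exists exactly when
$a\le b'$, and then $a,b$ are called \emph{orthogonal}. For $c\le a,b$ we
have $a\le b$ if and only if $a\ominus c\le b\ominus c$. An effect algebra
is an \emph{orthomodular poset} if $b\oplus c\le a$ for all $a$ and all
orthogonal $b,c\le a$. Details can be found in \cite{DP,FB}.

A \emph{system} is an indexed family, so repetitions are allowed. We denote
the disjoint union of systems by $M+N$ or $\sum_i M_i$, and we write $M+c$
for the system $M$ with one more member $c$.

\begin{definition}
A system $M$ in an effect algebra $E$ is \emph{orthogonal} if each of its
finite subsystems has a sum; these are the \emph{partial sums} of $M$. An
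upper bound of the partial sums is a \emph{majorant} of $M$. We write
$M\preceq a$ if $M$ is orthogonal and $a$ is a majorant of $M$. The least
majorant, if there is one, is the \emph{sum} $\bigoplus M$. The empty system
has the sum $\0$.

We call $E$ \emph{$\sigma$-orthocomplete} if all countable orthogonal
systems have sums, and \emph{weakly orthocomplete} if a minimal majorant of
an orthogonal system is always its sum.

The \emph{isotropic index} of $c\in E$ is the supremum of those $n\in\N$ for
which $n$ copies of $c$ form an orthogonal system. If it is finite for all
$c\neq\0$, then $E$ is \emph{Archimedean}.
\end{definition}

The relation $M\preceq a$ holds as soon as it holds for all finite
subsystems of $M$. If $M\preceq a$, $N\preceq b$ and $a\oplus b$ exists,
then $M+N\preceq a\oplus b$. Moreover,
\begin{equation}\label{E:shift}
M+c\preceq a \quad\Longleftrightarrow\quad
c\le a \ \text{ and } \ M\preceq a\ominus c .
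\end{equation}
In particular, $M+c$ is orthogonal if and only if $M\preceq c'$. It also
follows that a system $M$ containing some $c\neq\0$ infinitely many times
has no sum, because in this case $M\preceq a$ implies $M+c\preceq a$.

The next lemma is a known form of associativity (cf.\ \cite{T16}).

\begin{lemma}\label{L:assoc}
Let $M,N$ be systems in an effect algebra $E$ and let $s=\bigoplus M$ exist.
For every $a\in E$ we have $N+M\preceq a$ if and only if $N+s\preceq a$.
Consequently, if $t=\bigoplus N$ and $s\oplus t$ exist, then
$\bigoplus(M+N)=s\oplus t$.
\end{lemma}

\begin{proof}
Let $N+M\preceq a$ and let $y$ be a partial sum of $N$. Then
$M\preceq a\ominus y$, so $s\le a\ominus y$ and $y\oplus s\le a$. The
converse is clear. The last claim follows by using the equivalence twice.
\end{proof}

\begin{definition}
Minimal nonzero elements of an effect algebra $E$ are its \emph{atoms}, and
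sums of finite systems of atoms are its \emph{finite elements}. We say that
$E$ is
\begin{enumerate}
\item \emph{atomic} if there is an atom below each nonzero element,
\item \emph{atomistic} if each element is a supremum of atoms,
\item \emph{finitely atomistic} if each element is a supremum of finite
elements,
\item \emph{orthoatomistic} if each element is the sum of a system of atoms.
\end{enumerate}
\end{definition}

Clearly, each of (2) and (4) implies (3), and (3) implies (1). In
orthomodular posets finite sums are suprema, so (2) and (3) coincide there.

The following lemma isolates the argument used in \cite{T08}.

\begin{lemma}\label{L:Zorn}
Let $E$ be an atomic effect algebra and let $M\preceq a$.
\begin{enumerate}
\item The majorant $a$ of $M$ is minimal if and only if $M+p\npreceq a$ for
every atom $p$.
\item If $M+p\npreceq a$ for every atom $p$ of infinite isotropic index,
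then $a$ is a minimal majorant of $M+N$ for some system $N$ of atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $M+p\preceq a$, then $a\ominus p$ is a smaller majorant. If
$M\preceq b<a$, then $M+p\preceq a$ for every atom $p\le a\ominus b$.

(2): For a function $m$ from the atoms to $\N$, let $N_m$ consist of $m(p)$
copies of each atom $p$. Consider the functions with $M+N_m\preceq a$,
ordered pointwise; the zero function is one of them. They vanish at atoms of
infinite index and are bounded by the index at the other atoms. Hence the
pointwise supremum of a nonempty chain of them agrees, on any finite set of
atoms, with a member of the chain, and so it is again such a function.
Zorn's lemma yields a maximal $m$, and (1) applies to $M+N_m$.
\end{proof}

We shall count exceptions separately in the following classes of atoms.

\begin{definition}
Two atoms are \emph{linked} if both occur in a finite nonorthogonal system
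of atoms whose proper subsystems are all orthogonal. The \emph{components}
of an effect algebra are the classes of the least equivalence on its atoms
that identifies linked atoms. For a system $M$ of atoms and a component $C$,
the subsystem of the members lying in $C$ is denoted by $M_C$.
\end{definition}

A nonorthogonal system of atoms contains a minimal finite nonorthogonal
subsystem, and this lies in one component. Thus \emph{a system $M$ of atoms
is orthogonal if and only if every $M_C$ is orthogonal}. In an orthomodular
poset pairwise orthogonal systems are orthogonal, so two atoms are linked
exactly when they are not orthogonal. Chains of nonorthogonal atoms in
orthomodular lattices were considered in \cite{PR}.

\begin{lemma}\label{L:comp}
Let $E$ be a finitely atomistic effect algebra and let $a,b\in E$.
\begin{enumerate}
\item A system $M$ of atoms satisfies $M\preceq a$ if and only if
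$M_C\preceq a$ for every component $C$.
\item If $a\not\le b$, then there is a finite system $G$ of atoms from a
single component such that $G\preceq a$ and $G\npreceq b$.
\item If $G$ is a finite orthogonal system of atoms from a component $C$,
then all atoms below $\bigoplus G$ belong to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Suppose that $M_C\preceq a$ for all $C$, and let $G\preceq a'$ be a
finite system of atoms. All the systems $M_C+G_C$ are orthogonal, hence so
is $M+G$. Thus $M$ is orthogonal and, for each of its partial sums $x$, all
finite elements below $a'$ are below $x'$. This gives $a'\le x'$, that is,
$x\le a$. The converse is trivial.

(2): There is a finite system $H$ of atoms with $H\preceq a$ and
$H\npreceq b$. By (1), some $H_C$ has the same two properties.

(3): Suppose that an atom $p\le\bigoplus G$ lies in a component $D\neq C$.
Since $\1\not\le p'$, there is a finite orthogonal system $H$ of atoms such
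that $H+p$ is not orthogonal. Then $H_D+p$ is not orthogonal. However,
$H_D+G$ is orthogonal, so $H_D\preceq(\bigoplus G)'\le p'$, a contradiction.
\end{proof}

\section{Results}

If $a$ is a majorant of $M$ but not its sum, then $M$ has a majorant $b$
with $a\not\le b$. The element $w=b'$ is then not orthogonal to $a$,
although $M+w$ is orthogonal. We measure the failure of weak
orthocompleteness by the number of such elements $w$ that are needed.

\begin{definition}
Let $E$ be an atomic effect algebra and let $a\in E$. A set $W$ of elements
not orthogonal to $a$ \emph{controls} $a$ if, whenever $a$ is a minimal
majorant but not the sum of a system $M$ of atoms, $M+w$ is orthogonal for
some $w\in W$.

The \emph{defect} of $a$ is the least cardinal $\lambda$ for which there is
a set $W$ controlling $a$ such that, for each component $C$, at most
$\lambda$ elements of $W$ lie above an atom from $C$.

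The element $a$ is \emph{regular} if its defect is zero and there is no atom
of infinite isotropic index below it.
\end{definition}

By the preceding remark, the set of all elements not orthogonal to $a$
controls $a$, so the defect is well defined. It is zero exactly when the
empty set controls $a$. In particular, all defects are zero in a weakly
orthocomplete atomic effect algebra.

We can now state the first main result. Its assumption (C) is automatically
satisfied for $\kappa=\aleph_0$.

\begin{theorem}\label{T:main}
Let $\kappa$ be an infinite cardinal and let $E$ be an atomic effect algebra
such that
\begin{enumerate}
\item[\rm(A)] every component contains at most $\kappa$ atoms of infinite
isotropic index,
\item[\rm(C)] every orthogonal system of atoms with fewer than $\kappa$
members has a sum,
\item[\rm(D)] every element has defect at most $\kappa$.
\end{enumerate}
Then the following conditions are equivalent:
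\begin{enumerate}
\item $E$ is orthoatomistic.
\item $E$ is finitely atomistic.
\item Every element that is not regular is a supremum of finite elements.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3): A sum is the supremum of the partial sums.

(3)$\Rightarrow$(2): Let $a$ be regular. By Lemma~\ref{L:Zorn}(2), applied
to the empty system, $a$ is a minimal majorant of a system of atoms. Its
defect is zero, so it is the sum of this system and hence a supremum of
finite elements.

(2)$\Rightarrow$(1): Fix $a\in E$ and a set $W$ that controls $a$ and
witnesses (D). For each $w\in W$ we have $w\not\le a'$. By
Lemma~\ref{L:comp}(2) there is a finite, necessarily nonempty, system $G_w$
of atoms from one component with $G_w\preceq w$ and $G_w\npreceq a'$. For a
component $C$, let $B_C$ be the set of the following elements:
\begin{itemize}
\item $(\bigoplus G_w)'$, where $w\in W$ and $G_w$ lies in $C$,
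\item $a\ominus p$, where $p\in C$ has infinite isotropic index and
$p\le a$.
\end{itemize}
By (D) and (A), $B_C$ has at most $\kappa$ elements. Every $b\in B_C$
satisfies $a\not\le b$ and
\begin{equation}\label{E:outside}
H\preceq a \ \Longrightarrow\ H\preceq b
\qquad\text{for all systems $H$ of atoms outside $C$.}
\end{equation}
For $b=(\bigoplus G_w)'$ this holds because $H+G_w$ is orthogonal in each
component. For $b=a\ominus p$ it holds because $H+p\preceq a$ by
Lemma~\ref{L:comp}(1).

We claim that there is a system $N^C\preceq a$ of atoms from $C$ with no
majorant in $B_C$. Write $B_C=\{b_\alpha:\alpha<\lambda\}$ with
$\lambda\le\kappa$. We choose finite systems $H_\alpha$ of atoms from $C$ by
recursion so that the systems $N_\alpha=\sum_{\beta<\alpha}H_\beta$ satisfy
\[
N_\alpha\preceq a\quad(\alpha\le\lambda),\qquad
N_{\alpha+1}\npreceq b_\alpha\quad(\alpha<\lambda).
\]
The first condition holds for $\alpha=0$ and passes to limit ordinals. Let
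$\alpha<\lambda$ and $N_\alpha\preceq a$. The system $N_\alpha$ is finite if
$\alpha$ is finite and has at most $|\alpha|<\kappa$ members otherwise. By
(C) it has a sum $s\le a$. If $s\not\le b_\alpha$, let $H_\alpha$ be empty.
If $s\le b_\alpha$, then $a\ominus s\not\le b_\alpha\ominus s$, and
Lemma~\ref{L:comp}(2) gives a finite system $H$ of atoms from a component
$D$ with $H\preceq a\ominus s$ and $H\npreceq b_\alpha\ominus s$. By
\eqref{E:shift} and Lemma~\ref{L:assoc},
\[
N_\alpha+H\preceq a,\qquad N_\alpha+H\npreceq b_\alpha .
\]
If $D\neq C$, then $H\preceq b_\alpha$ by \eqref{E:outside}. Together with
$N_\alpha\preceq b_\alpha$ and Lemma~\ref{L:comp}(1), this gives
$N_\alpha+H\preceq b_\alpha$, which is false. Hence $D=C$ and we put
$H_\alpha=H$. The system $N^C=N_\lambda$ proves the claim.

Let $N=\sum_C N^C$. Then $N\preceq a$ by Lemma~\ref{L:comp}(1), and $N$ has
no majorant in $\bigcup_C B_C$. In particular, \eqref{E:shift} shows that
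$N+p\npreceq a$ for all atoms $p$ of infinite isotropic index. By
Lemma~\ref{L:Zorn}(2), $N$ extends to a system $M$ of atoms with the minimal
majorant $a$. If $a$ were not the sum of $M$, then $M+w$ would be orthogonal
for some $w\in W$. We would get $N\preceq w'\le(\bigoplus G_w)'$, although
the last element lies in some $B_C$. Therefore $a=\bigoplus M$.
\end{proof}

In a weakly orthocomplete Archimedean atomic effect algebra all elements are
regular. The assumptions then hold with $\kappa=\aleph_0$ and condition (3)
is void, so Theorem~\ref{T:main} contains the theorem of \cite{T08}. The
recursion in the proof follows the pattern of the Rasiowa--Sikorski lemma
\cite{RS}.

Defects can be estimated without any completeness assumption.

\begin{proposition}\label{P:defect}
Let $\kappa$ be an infinite cardinal and let $E$ be a finitely atomistic
effect algebra in which each atom is linked to at most $\kappa$ atoms. Then
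$E$ satisfies {\rm(A)} and {\rm(D)}.
\end{proposition}

\begin{proof}
Every component has at most $\kappa$ elements, which gives (A). Let
$a\in E$. Let $W$ consist of the elements that are not orthogonal to $a$ and
are sums of finite systems of atoms from a single component. By
Lemma~\ref{L:comp}(3), at most $\kappa$ of them lie above an atom from any
given component. If $M\preceq a$ and $a$ is not the sum of $M$, then
$M\preceq b$ for some $b$ with $b'\not\le a'$. By Lemma~\ref{L:comp}(2)
there is a $w\in W$ with $w\le b'$, and $M+w$ is orthogonal. Hence $W$
controls $a$.
\end{proof}

\begin{corollary}\label{C:cases}
Suppose that an effect algebra $E$ has one of the following properties:
\begin{enumerate}
\item Each atom is linked to only countably many atoms (for example, $E$ has
countably many atoms).
\item $E$ is weakly orthocomplete and has only countably many atoms of
infinite isotropic index.
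\item $E$ is $\sigma$-orthocomplete and has at most $\aleph_1$ atoms.
\end{enumerate}
Then $E$ is orthoatomistic if and only if it is finitely atomistic. In
particular, if $E$ is atomistic, then it is orthoatomistic.
\end{corollary}

\begin{proof}
If $E$ is finitely atomistic, apply Theorem~\ref{T:main} with
$\kappa=\aleph_0$ in cases (1), (2) and with $\kappa=\aleph_1$ in case (3).
In cases (1) and (3), Proposition~\ref{P:defect} provides (A) and (D).
\end{proof}

An effect algebra is \emph{disjunctive} if $a\not\le b$ implies that
$c\wedge b=\0$ for some nonzero $c\le a$. It has the \emph{maximality
property} if any two elements have a maximal common lower bound. The
atomistic effect algebras are exactly the atomic disjunctive ones
\cite{T08}, and orthomodular posets with the maximality property are
disjunctive \cite{T10}. Corollary~\ref{C:cases}(1) therefore gives the
following.

\begin{corollary}
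Let $E$ be an orthomodular poset in which each atom is orthogonal to all but
countably many atoms. Then $E$ is orthoatomistic if and only if it is atomic
and disjunctive. This is the case whenever $E$ is atomic and has the
maximality property.
\end{corollary}

These results cover the last example of \cite{T08}, a countable orthomodular
poset that is not weakly orthocomplete. Here is an example of cardinality
$2^{\aleph_0}$.

\begin{example}
Let $E$ be the orthomodular poset of idempotent rational $\N\times\N$
matrices with finitely many nonzero entries in each row and column, where
$a\oplus b=a+b$ if $ab=ba=0$. Then $a\le b$ means $ab=ba=a$. Let $Q$ be the
space of finitely supported rational columns, with the standard basis
$(e_n)_{n\in\N}$.

For $a\in E$ and a nonzero $v\in aQ$ there is a $w\in a^TQ$ with $w^Tv=1$,
and then $vw^T$ is an idempotent below $a$. Symmetrically, we may start from
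a nonzero $w\in a^TQ$. Hence the atoms are the countably many idempotents of
rank one. If $b$ is above all atoms below $a$, then $b$ is the identity on
$aQ$ and $b^T$ is the identity on $a^TQ$, so $a\le b$. Thus $E$ is
atomistic, and it is orthoatomistic by Corollary~\ref{C:cases}. (In this
example the conclusion reflects the classical existence of dual bases in
countable dimension \cite{Mackey}.)

The orthogonal atoms $e_n(e_n+e_1)^T$, $n\ge2$, have the majorants
$a=\1-e_0e_0^T$ and $b=\1-e_0(e_0+e_1)^T$, and $a\not\le b$. An atom
$vw^T\le a$ orthogonal to all of them would satisfy $v_0=0$ and $v_n=-v_1$
for $n\ge2$, which forces $v=0$. So $a$ is a minimal majorant and $E$ is not
weakly orthocomplete.
\end{example}

The next three examples use the standard unitization of a generalized effect
algebra \cite{DP,HP} in the following special case. Let $V$ be a set. Let
$K$ be a set of functions $V\to\N$ that is closed downwards in the pointwise
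order, has no maximal element, and contains the characteristic function
$\chi_v$ of each point $v\in V$. Then $E(K)=K\cup\{f^*:f\in K\}$, where the
$f^*$ are new symbols, is an effect algebra whose only sums are
\[
f\oplus g=f+g\quad\text{if } f+g\in K,\qquad
f\oplus g^*=g^*\oplus f=(g-f)^*\quad\text{if } f\le g .
\]
We have $\1=0^*$ and $f'=f^*$. The order on $K$ is pointwise, $f\le g^*$
means $f+g\in K$, $f^*\le g^*$ means $g\le f$, and $f^*\le g$ never holds.
The atoms are the functions $\chi_v$. An orthogonal system has at most one
member of the form $h^*$, and then $h$ is a majorant of the other members.
Consequently, if all functions in $K$ have finite support, an infinite
orthogonal system of nonzero elements lies in $K$ and has only majorants of
the form $g^*$.

The first example shows that the Archimedean property is not necessary, even
in the presence of weak orthocompleteness.

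\begin{example}
Let $V=\{p\}\cup(\N\times\N)$. Let $u_n$ be the function equal to $n$ at
$p$, to $1$ on $\{n\}\times\N$, and to $0$ elsewhere. Let $K$ consist of the
finitely supported functions below some $u_n$. The atom $\chi_p$ of $E(K)$
has infinite isotropic index.

Let $m$ be the pointwise sum of an infinite orthogonal system of nonzero
elements. If $m$ vanishes on $\N\times\N$, then the majorants are the
elements $(k\chi_p)^*$, $k\in\N$, and none of them is minimal. Otherwise
$m\le u_n$ for exactly one $n$, and the majorants are the elements $g^*$
with finitely supported $g\le u_n-m$. They form a downward directed set, so
a minimal one is the least one. Hence $E(K)$ is weakly orthocomplete.
Elements of $K$ are finite, and the choice $m=u_n-f$ shows that $f^*$ is a
sum of atoms for $f\in K$, $f\le u_n$. Hence $E(K)$ is orthoatomistic.
\end{example}

We turn to the optimality of Theorem~\ref{T:main}. Let $\kappa$ be an
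infinite regular cardinal. Let $T$ be the set of finite sequences of
elements of $\N\times\kappa$, so that $|T|=\kappa$, and let $t^\frown(k,j)$
denote the sequence $t$ extended by the term $(k,j)$. Put
$V=T\times\kappa^+$. Let $K_\kappa$ be the set of functions $f\colon V\to\N$
with support of cardinality less than $\kappa$ such that
\begin{enumerate}
\item[(a)] $\sum_{\xi<\kappa^+}f(t,\xi)\le1$ for every nonempty $t\in T$,
\item[(b)] $f(t,\xi)\le k$ whenever $f(t^\frown(k,j),\xi)>0$.
\end{enumerate}
Let $L_\kappa$ be the set of those $f\in K_\kappa$ that satisfy the
inequality in (a) also for $t=\emptyset$.

Let $K$ be either of these two sets. It is closed downwards and contains all
$\chi_v$. Take $f\in K$ and $(t,\xi)\in V$, and put $k=f(t,\xi)$. For all
but fewer than $\kappa$ ordinals $j<\kappa$, the sequence $t^\frown(k,j)$ is
not an initial segment (proper or not) of any sequence occurring in the
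support of $f$. For these $j$ and $v=(t^\frown(k,j),\xi)$ we have
\[
f+\chi_v\in K,\qquad\text{while}\qquad
g+\chi_v\notin K\ \text{ whenever } g(t,\xi)>f(t,\xi).
\]
Thus $K$ has no maximal element. There are at least $\kappa$ atoms below
$f^*$, so they have no upper bound in $K$, and $g^*$ is an upper bound of
them only if $g\le f$. Therefore \emph{every $f^*$ is a supremum of atoms
in $E(K)$}.

\begin{example}\label{X:OMP}
$E=E(L_\kappa)$ is an atomistic orthomodular poset with $\kappa^+$ atoms in
which all orthogonal systems with fewer than $\kappa$ members have sums, but
it is not orthoatomistic.

To see this, identify the functions in $L_\kappa$, whose values are $0$ and
$1$, with subsets of $V$. A set of fewer than $\kappa$ points belongs to
$L_\kappa$ if and only if all its two-element subsets do. It follows that
each $f\in L_\kappa$ is the supremum of the atoms below it, so $E$ is
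atomistic. It also follows that the sum of two orthogonal elements of
$L_\kappa$ is their supremum. If $f,h^*\le g^*$ are orthogonal, then $f,g$
are disjoint subsets of $h$, whence $f\oplus h^*=(h-f)^*\le g^*$. So $E$ is
an orthomodular poset.

Since $\kappa$ is regular, the union of an orthogonal system of fewer than
$\kappa$ elements of $L_\kappa$ belongs to $L_\kappa$. Being the supremum of
the atoms below it, this union is the sum of the system. Systems with a
member $h^*$ are then handled by Lemma~\ref{L:assoc}.

Finally, put $a_\xi=(\chi_{(\emptyset,\xi)})^*$ and let $M\preceq a_0$ be a
system of atoms. It uses no point $(\emptyset,\xi)$ and at most one point
$(t,\xi)$ for each $t\in T$. As $|T|=\kappa$, there is a nonzero
$\xi<\kappa^+$ such that $M$ uses no point of $T\times\{\xi\}$. Then
$M\preceq a_\xi$ and $a_0\not\le a_\xi$, so $a_0$ is not the sum of $M$.
\end{example}

An atomistic orthomodular poset that is not orthoatomistic was already given
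by Ovchinnikov \cite{Ovchinnikov}; the point of Example~\ref{X:OMP} is its
size and degree of completeness. It is Archimedean, and its defects are at
most $\kappa^+$ by Proposition~\ref{P:defect}. Hence, for regular $\kappa$,
the bound in (D) cannot be raised to $\kappa^+$. The example also shows that
(C) cannot be omitted from the theorem for the cardinal $\kappa^+$.

For uncountable $\kappa$, condition (C) excludes atoms of infinite isotropic
index, so (A) matters only for $\kappa=\aleph_0$. In this case its bound
cannot be raised either.

\begin{example}
$E=E(K_{\aleph_0})$ is weakly orthocomplete, finitely atomistic and has
$\aleph_1$ atoms, but it is not orthoatomistic.

Elements of $K_{\aleph_0}$ are finite and the other elements are suprema of
atoms, so $E$ is finitely atomistic. Let $g^*$ be a majorant of an infinite
orthogonal system $M$ of nonzero elements. By (a), for each nonempty
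$t\in T$ at most one point $(t,\xi)$ occurs in the supports of $g$ and of
the members of $M$. Since $T$ is countable, there is a $\xi<\aleph_1$ such
that no $(t,\xi)$ with $t\neq\emptyset$ occurs there. Then
$(g+\chi_{(\emptyset,\xi)})^*$ is a smaller majorant of $M$. Thus no such
$M$ has a minimal majorant. It follows that $E$ is weakly orthocomplete and
that $\1$, which is not finite, is not a sum of atoms.
\end{example}

The theorem and Example~\ref{X:OMP} together settle the case of
$\sigma$-orthocomplete structures of cardinality at most that of the
continuum.

\begin{corollary}
The following statements are equivalent:
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_1$.
\item Every atomistic $\sigma$-orthocomplete effect algebra of cardinality
at most $2^{\aleph_0}$ is orthoatomistic.
\item Every atomistic $\sigma$-orthocomplete orthomodular poset of
cardinality at most $2^{\aleph_0}$ is orthoatomistic.
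\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{C:cases}(3) gives (1)$\Rightarrow$(2), and
(2)$\Rightarrow$(3) is trivial. If $2^{\aleph_0}\ge\aleph_2$, then
$E(L_{\aleph_1})$ has at most $\aleph_2^{\aleph_0}=2^{\aleph_0}$ elements,
and (3) fails by Example~\ref{X:OMP}.
\end{proof}

We have seen that the assumptions of \cite{T08} are stronger than is needed
to decompose single elements. Our second main result identifies the
decomposition property to which they correspond exactly.

\begin{definition}
Let $X$ be a Boolean space (a compact Hausdorff space with a base of clopen
sets) and let $E$ be an effect algebra. An \emph{$E$-valued measure} on $X$
is a map $\mu$ from the clopen subsets of $X$ to $E$ such that
$\mu(U\cup V)=\mu(U)\oplus\mu(V)$ for disjoint $U,V$. An \emph{atomic
resolution} of $\mu$ is a family $(p_i,x_i)_{i\in I}$ of atoms $p_i\in E$
and points $x_i\in X$ such that
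\[
\mu(U)=\bigoplus\,(p_i : i\in I,\ x_i\in U)
\qquad\text{for every clopen } U\subset X .
\]
The space $X$ is \emph{scattered} if each of its nonempty subspaces has an
isolated point.
\end{definition}

\begin{theorem}\label{T:measures}
An effect algebra $E$ is weakly orthocomplete, Archimedean and atomic if and
only if every $E$-valued measure on a scattered Boolean space has an atomic
resolution.
\end{theorem}

\begin{proof}
$\Rightarrow$: Let $\mu$ be a measure on a scattered Boolean space $X$ and
let $A$ be the set of atoms of $E$. For $m\colon A\times X\to\N$ and a
clopen set $U$, let $M_m(U)$ be the system with $m(p,x)$ copies of $p$ for
each $(p,x)\in A\times U$. Consider the functions $m$ such that
$M_m(U)\preceq\mu(U)$ for all clopen $U$. Each value $m(p,x)$ is bounded by
the isotropic index of $p$. As in Lemma~\ref{L:Zorn}, there is a maximal
such function $m$. Write $M=M_m$ and call a clopen set $U$ \emph{good} if
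$\mu(U)=\bigoplus M(U)$. By weak orthocompleteness, $U$ is good as soon as
$\mu(U)$ is a minimal majorant of $M(U)$. We have to prove that all clopen
sets are good.

A clopen subset $V$ of a good set $U$ is good. Indeed, if
$M(V)\preceq b<\mu(V)$, then
$M(U)\preceq b\oplus\mu(U\setminus V)<\mu(U)$, which is impossible. The
union of two disjoint good sets is good by Lemma~\ref{L:assoc}. Hence finite
unions of good sets are good. Let $P$ be the complement of the union of all
good sets. By compactness, a clopen set is good if and only if it does not
meet $P$.

Suppose that $P\neq\emptyset$. Since $X$ is scattered, $U\cap P=\{x\}$ for
some point $x$ and some clopen set $U$. The set $U$ is not good, so
Lemma~\ref{L:Zorn}(1) gives an atom $p$ with $M(U)+p\preceq\mu(U)$. Let $V$
be any clopen set containing $x$. Then $U\setminus V$ is good, and
Lemma~\ref{L:assoc} together with \eqref{E:shift} yields
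\[
M(U\cap V)+p\preceq\mu(U)\ominus\mu(U\setminus V)=\mu(U\cap V).
\]
Since $M(V\setminus U)\preceq\mu(V\setminus U)$, we obtain
$M(V)+p\preceq\mu(V)$. So $m(p,x)$ can be increased by one, contrary to the
maximality of $m$. Therefore $P=\emptyset$.

$\Leftarrow$: Let $L=(a_j)_{j\in J}$ be a system with $L\preceq a$. Let
$X=J\cup\{\infty\}$ be the scattered Boolean space whose clopen sets are the
finite sets $F\subset J$ and their complements. The formulas
\[
\mu(F)=\bigoplus_{j\in F}a_j,\qquad \mu(X\setminus F)=a\ominus\mu(F)
\]
define a measure. Take an atomic resolution of $\mu$ and let $M_x$ be the
system of its atoms placed at $x\in X$. Then $\bigoplus M_j=a_j$ for
$j\in J$, and $\sum_{x\in X}M_x$ has the sum $a$. By Lemma~\ref{L:assoc},
the systems $\sum_{j\in F}M_j+M_\infty$ and $(a_j)_{j\in F}+M_\infty$ have
the same majorants for every finite $F\subset J$. Hence
\[
a=\bigoplus(L+M_\infty).
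\]
For $J=\emptyset$ this shows that $E$ is orthoatomistic, hence atomic. If
$a$ is a minimal majorant of $L$, then $M_\infty$ is empty by
Lemma~\ref{L:Zorn}(1) and $a=\bigoplus L$. Thus $E$ is weakly orthocomplete.
Finally, taking $a=\1$ we see that every orthogonal system extends to a
system with a sum. It therefore cannot contain a nonzero element infinitely
many times, and $E$ is Archimedean.
\end{proof}

The theorem of \cite{T08} is the implication $\Rightarrow$ for a one-point
space. For general $X$ this implication is an effect-algebra analogue of
Rudin's theorem that Radon measures on scattered compact spaces are purely
atomic \cite{Rudin}. A characterization of Archimedean weakly orthocomplete
effect algebras was given earlier in \cite{T10}; what we add here is the
simultaneous decomposition.

The last example shows that the class of spaces in Theorem~\ref{T:measures}
cannot be enlarged by any further Boolean space.

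\begin{example}
A Boolean space $X$ that is not scattered contains a nonempty perfect
compact set, and therefore carries a Radon probability measure $\nu$
vanishing on points \cite{Knowles}. The projections in $L^2(\nu)$ form a
complete atomic orthomodular lattice $E$, which is weakly orthocomplete and
Archimedean. Let $\mu(U)$ be the multiplication by the characteristic
function of $U$. As $\mu(X)\neq\0$, an atomic resolution of $\mu$ would
contain some pair $(p,x)$. A nonzero function in the range of $p$ would
vanish almost everywhere outside each clopen neighbourhood of $x$. This is
impossible, since these neighbourhoods have arbitrarily small measure.
\end{example}

\end{document}
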